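\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,microtype,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ga}{g_{\mathrm{alg}}}
\newcommand{\gz}{g_{\Z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lk}{lk}

\title{On bordered Seifert matrices and the $\Z$--slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Feller and Lewark's theorem that the $\Z$--slice genus of a link is at most its algebraic genus. Earlier proofs find a knot with Alexander polynomial~$1$ inside a Seifert surface. We instead attach bands to the surface until its boundary becomes such a knot. Each band adds a row of zeros to the Seifert matrix, and a determinant expansion takes the place of symplectic bases and mapping class groups. As before, the one deep input is Freedman's theorem on knots with Alexander polynomial~$1$.
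\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{$\Z$--slice surface} for an oriented link $L\subset S^3$ is a compact, connected, oriented surface $S$, properly and locally flatly embedded in $B^4$, such that $\partial S=L$ and $\pi_1(B^4\setminus S)\cong\Z$. The least genus of such a surface is the \emph{$\Z$--slice genus} $\gz(L)$. This note gives a new proof of the following bound, due to Feller and Lewark \cite[Theorem~1]{FL18}.

\begin{thm}\label{thm:main}
Every link $L$ satisfies $\gz(L)\leq\ga(L)$.
\end{thm}

Here, if $L$ has $r$ components, the \emph{algebraic genus} $\ga(L)$ is the minimum of $\frac{m-r+1}{2}-n$ over all $m\times m$ Seifert matrices $M$ of $L$ and all top-left $2n\times 2n$ blocks $A$ of $M$ with $\det(tA-A^{\top})=t^n$. The empty block is allowed.

\subsection{Freedman's theorem and earlier proofs}

The case $A=M$ of Theorem~\ref{thm:main} is the following theorem of Freedman \cite{Fre82}, \cite[Theorem~11.7B]{FQ90}; see also \cite[Appendix]{GT04}.
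\begin{equation}\label{eq:freedman}
\parbox{0.85\textwidth}{\centering Every knot with Alexander polynomial $1$ has a $\Z$--slice surface that is a disk.}
\end{equation}
As in \cite{FL18}, the task is to deduce the general case from \eqref{eq:freedman}. Apart from \eqref{eq:freedman}, we use only general position, elementary algebraic topology and the basic properties of Seifert forms.

The earlier proofs known to us follow an idea of Rudolph \cite{Rud84}: find a subsurface of the Seifert surface whose boundary has Alexander polynomial~$1$, and replace it by a disk. The main work is to pass from the block $A$ to such a subsurface \cite[Proposition~9]{FL18}. This was done for knots by Feller \cite{Fel16}, and for links by Baader, Feller, Lewark and Liechti \cite[Section~2]{BFLL18}. One chooses a symplectic basis adapted to $A$ and realizes it by simple closed curves, using that the mapping class group surjects onto the symplectic group \cite[Theorem~6.4]{FM12}. For links, a further argument with Dehn twists extends this realization theorem to surfaces with several boundary components. McCoy's description of $\ga$ by band moves \cite[Proposition~6]{McC19} relies on the same subsurface.

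Once the disk is glued in, the fundamental group is computed from a handle decomposition of the exterior of the new surface. See \cite[Claim~20]{FL18}, and \cite[Section~3]{FPP23} for a shorter account.

\subsection{The algebraic genus via attaching bands}

We make the Seifert surface larger rather than smaller. The motivation is that $M$ can be bordered by $k=m-2n$ rows and columns,
\begin{equation}\label{eq:border}
M=\begin{pmatrix}A&B\\ C&D\end{pmatrix}
\quad\rightsquigarrow\quad
N=\begin{pmatrix}A&B&0\\ C&D&I_k\\ 0&0&0\end{pmatrix},
\end{equation}
so that $\det(tN-N^{\top})=t^{k}\det(tA-A^{\top})$, whatever $B$, $C$ and $D$ are. Attaching a band to a Seifert surface adds one row and one column to its matrix, and the new row can be made zero by routing the band suitably through $S^3$. So we may hope to reach a knot with Alexander polynomial~$1$ by attaching $k$ bands. The following proposition does this one band at a time.

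\begin{prop}\label{prop:enlarge}
Let $F$ be a Seifert surface, and let $U\subset H_1(F)$ be an Alexander-trivial subgroup with $\rk U<b_1(F)$. Then a band $b$ can be attached to $F$ so that $H_1(F\cup b)$ contains an Alexander-trivial subgroup of rank $\rk U+2$.
\end{prop}

The terms are recalled in Section~\ref{sec:def}. The Betti number grows by one and the rank by two, so their difference drops by one, and Theorem~\ref{thm:main} follows by induction. No homology class has to be represented by a simple closed curve on $F$. Hence the realization theorem is not needed in any form, and neither are symplectic bases. We do not recover the subsurface of \cite[Proposition~9]{FL18}, nor do we need it.

To our knowledge, Proposition~\ref{prop:enlarge} and this use of it are new, but the tools are classical. Prescribing entries of a Seifert matrix by linking and twisting bands goes back to Seifert \cite{Sei35}. The determinant expansion is the one that shows that stabilization preserves the Alexander polynomial. It is applied to Alexander-trivial subgroups in \cite[Lemma~11]{FL18} and, for plumbings, in \cite[Section~2]{BFLL18}. The effect of a band move on the fundamental group is also known; compare \cite[Lemma~3.1]{Gor81} and the two accounts cited above. We prove what we need in Claim~\ref{claim:pi1}, without tubular neighborhoods or four-dimensional handles.

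\subsection{Structure of the paper}

Section~\ref{sec:bands} takes place in $S^3$ and establishes Proposition~\ref{prop:enlarge}. In Section~\ref{sec:slice} we pass to the four-ball and prove Theorem~\ref{thm:main}.

\section{Bands and Alexander-trivial subgroups}\label{sec:bands}

\subsection{Definitions}\label{sec:def}

Homology has integer coefficients. A \emph{Seifert surface} is a compact, connected, oriented, smooth surface $F\subset S^3$ with non-empty boundary. Its complement is connected. Its Seifert form is $\theta(x,y)=\lk(x^+,y)$, where $x^+$ is the positive push-off of $x$. With a suitable sign convention, the intersection form on $H_1(F)$ is
\[
x\cdot y=\theta(x,y)-\theta(y,x).
\]
This form is unimodular if $\partial F$ is connected. Otherwise, each component of $\partial F$ represents a non-zero class that pairs to zero with all of $H_1(F)$.

Following \cite{BFLL18}, we call a subgroup $U\subset H_1(F)$ of rank $2n$ \emph{Alexander-trivial} if a matrix $A$ of $\theta|_U$ satisfies $\det(tA-A^{\top})=t^n$. Putting $t=1$, we see that the intersection form is unimodular on such a subgroup.

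A \emph{band} attached to $F$ is an embedded square $b\subset S^3$ that meets $F$ exactly in two opposite edges, which lie in $\partial F$, such that $F'=F\cup b$ is a Seifert surface with orientation extending that of $F$. These two edges are the \emph{ends} of $b$, the other two are its \emph{sides}, and its \emph{core} is the middle arc from end to end. We round corners without mention. Any two disjoint intervals in $\partial F$ are the ends of some band: join them by an arc through $S^3\setminus F$, thicken it, and add a half twist if the orientations require one.

We have $H_1(F')=H_1(F)\oplus\Z c$, where $c$ is a loop made of the core of $b$ and a path in $F$. The Seifert form of $F'$ extends that of $F$, and we denote it by $\theta$ as well.

\subsection{Attaching one band}

The intersection form of $F'$ does not depend on how $b$ is embedded, but the Seifert form does. We use this freedom to produce a row of zeros.

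\begin{lemma}\label{lem:route}
Let $F'=F\cup b$ and $c$ be as above, and let $z\in c+H_1(F)$. Keeping $F$ fixed, one can re-embed $b$ so that $\theta(z,x)=0$ for all $x\in H_1(F')$.
\end{lemma}

\begin{proof}
Choose a loop $\ell$ in $S^3\setminus F$, based at the midpoint of the core, that represents $-[z^+]\in H_1(S^3\setminus F)$. Insert $\ell$ into the core as a detour. Since we are in dimension three, a small perturbation makes the resulting path an embedded arc. Thicken it to a band that agrees with $b$ near its ends.

As $z$ runs over the band once, this adds $[\ell]$ to $[z^+]$. So $z^+$ is now null-homologous in $S^3\setminus F$, and therefore $\theta(z,x)=0$ for all $x\in H_1(F)$.

A full twist in the band leaves $[z^+]\in H_1(S^3\setminus F)$ unchanged, and changes $\theta(z,z)$ by $+1$ or $-1$ according to its sense. Add full twists until $\theta(z,z)=0$. The lemma follows because $H_1(F)$ and $z$ generate $H_1(F')$.
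\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:enlarge}]
Attach any band $b$ to $F$, with its ends on different components of $\partial F$ if there is more than one. Let $F'$ and $c$ be as above. We first find $y\in H_1(F)$ and $z\in c+H_1(F)$ such that
\begin{equation}\label{eq:yz}
y\cdot z=1\qquad\text{and}\qquad u\cdot z=0\quad\text{for all }u\in U.
\end{equation}

Suppose that $\partial F$ is connected. The intersection form of $F$ is unimodular, so every homomorphism $H_1(F)\to\Z$ has the form $x\mapsto x\cdot z$ for some $z\in c+H_1(F)$. Since $\rk U<b_1(F)$, one of these homomorphisms is surjective and vanishes on $U$. This gives $y$ and $z$.

Suppose that $\partial F$ is disconnected. Let $y$ be the class of a component of $\partial F$ that meets $b$, oriented so that $y\cdot c=1$. The intersection form is unimodular on $U$, so some $z\in c+U$ satisfies $u\cdot z=0$ for all $u\in U$. Since $y$ pairs to zero with $U$, we also have $y\cdot z=1$.

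Now re-embed $b$ as in Lemma~\ref{lem:route}, which does not affect \eqref{eq:yz}. Then $\theta(z,x)=0$, and hence $\theta(x,z)=x\cdot z$, for all $x\in H_1(F')$. Let $A$ be the matrix of $\theta$ on a basis $u_1,\dots,u_{2n}$ of $U$. By \eqref{eq:yz}, the matrix of $\theta$ on $u_1,\dots,u_{2n},y,z$ is
\[
A'=\begin{pmatrix}A&*&0\\ *&*&1\\ 0&0&0\end{pmatrix},
\qquad\text{so that}\qquad
tA'-A'^{\top}=\begin{pmatrix}tA-A^{\top}&*&0\\ *&*&t\\ 0&-1&0\end{pmatrix}.
\]
Expanding along the last row and then the last column gives
\[
\det(tA'-A'^{\top})=t\det(tA-A^{\top})=t^{n+1}.
\]
In particular, these $2n+2$ classes are linearly independent, and they span an Alexander-trivial subgroup.
\end{proof}

\subsection{An example}

\begin{example}
Both cases of the proof occur for a genus one Seifert surface of a knot, with $U=0$. Let $M$ be the Seifert matrix in a basis $e_1,e_2$ with $e_1\cdot e_2=1$. For the first band, take $y=e_1$, and take $z_1$ with $e_1\cdot z_1=1$ and $e_2\cdot z_1=0$. The new surface has two boundary components, with classes $\pm(e_2-z_1)$. The second band joins them. With $y=e_2-z_1$, it gives $z_2$ with $e_1\cdot z_2=z_1\cdot z_2=0$ and $e_2\cdot z_2=1$. In the basis $e_1,e_2,z_1,z_2$, the final Seifert matrix is $\left(\begin{smallmatrix}M&I_2\\0&0\end{smallmatrix}\right)$, as in \eqref{eq:border}.
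\end{example}

\section{The $\Z$--slice genus}\label{sec:slice}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F$ be a Seifert surface for a link $L$, and let $U\subset H_1(F)$ be Alexander-trivial. We show by induction on
\[
k=b_1(F)-\rk U
\]
that $L$ has a $\Z$--slice surface $S$ with $b_1(S)=k$. If $L$ has $r$ components, then $S$ has genus $\frac{k-r+1}{2}$. Taking $F$ and $U$ to realize $\ga(L)$, so that $k=m-2n$, we obtain the theorem.

Let $k=0$. Then $U$ has finite index in $H_1(F)$. The square of this index divides the determinant of the intersection form on $U$, which is $1$. So $U=H_1(F)$. Thus the intersection form of $F$ is unimodular, $L$ is a knot, and its Alexander polynomial is $1$. By \eqref{eq:freedman}, we may take $S$ to be a disk.

Let $k>0$. Proposition~\ref{prop:enlarge} provides a band $b$ such that, by induction, the link $L'=\partial(F\cup b)$ has a $\Z$--slice surface $S'\subset B^4$ with $b_1(S')=k-1$. In the ball $W=B^4\cup(S^3\times[1,3])$ of radius $3$, set
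\[
S=S'\ \cup\ \bigl(L'\times[1,2]\bigr)\ \cup\ \bigl(b\times\{2\}\bigr)\ \cup\ \bigl(L\times[2,3]\bigr).
\]
This is $S'$ followed by the usual saddle cobordism from $L'$ to $L$. It is a connected, oriented, locally flat, properly embedded surface with boundary $L$. Abstractly, it is $S'$ with one $1$--handle attached, so $b_1(S)=k$. It remains to check the following.

\begin{claim}\label{claim:pi1}
The complement $X=W\setminus S$ has fundamental group $\Z$.
\end{claim}

Put $G=L\cup b=L'\cup b$ and $Y=(S^3\setminus G)\times(1,3)\subset X$. Cover $X$ by the open sets
\[
P=Y\cup\{x\in X : |x|<2\}\qquad\text{and}\qquad Q=Y\cup\{x\in X : |x|>2\},
\]
whose intersection is $Y$. Moving along radii, $P$ deformation retracts to $B^4\setminus S'$, and $Q$ to $(S^3\setminus L)\times\{3\}$. In particular, $\pi_1(P)\cong\Z$, and $Y\subset Q$ is, up to homotopy equivalence, the inclusion $S^3\setminus G\subset S^3\setminus L$.

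A path in $S^3\setminus L$ with endpoints outside $G$ misses the core of $b$ after a small perturbation, and can then be pushed off $b$ across the sides. So $Y$ is path-connected, and $\pi_1(Y)\to\pi_1(Q)$ is surjective. By the Seifert--van Kampen theorem, $\pi_1(P)\to\pi_1(X)$ is surjective too, and thus $\pi_1(X)$ is cyclic. Alexander duality now gives
\[
\pi_1(X)\cong H_1(X)\cong H^2(S,\partial S)\cong\Z,
\]
since $S$ is connected and oriented. This proves the claim, and with it the theorem.
\end{proof}

\begin{rmk}
Unwinding the induction, $S$ consists of one disk from \eqref{eq:freedman} and $k$ saddles. In particular, $L$ is related to a knot with Alexander polynomial~$1$ by $2\ga(L)+r-1$ oriented band moves. This is one half of McCoy's characterization of the algebraic genus \cite[Proposition~6]{McC19}.
\end{rmk}

\end{document}
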